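\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\lpl}{\lessapprox}
\newcommand{\bb}{\mathbf b}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bk}{\mathbf k}
\newcommand{\br}{\mathbf r}
\newcommand{\bv}{\mathbf v}
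\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of bulk universality for band matrices]
{A short proof of bulk universality for random band matrices in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a complex Hermitian Gaussian band matrix on $(\Z/L\Z)^d$ with band width $W$. Xu, Yang, Yau and Yin proved that $H$ has GUE statistics at every bulk energy if $d\ge7$ and $W^{d+95}\ge L^{95+c}$. We give a short, self-contained proof of this theorem, which works for all $d\ge 1$ under the weaker condition $W^{d+46}\ge L^{46+c}$. The variance matrix enters only through its largest entry and its spectral gap. The proof combines a bootstrap for expressions containing at most two resolvents with an explicit solution of the loop equation at the scale of the eigenvalue spacing. It uses neither graphical expansions nor Dyson Brownian motion.
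\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A random band matrix $H=(h_{xy})$ is a Hermitian matrix indexed by the $N=L^d$ points of a discrete torus, with independent centered entries whose variances $s_{xy}$ are small beyond a distance $W$ from the diagonal. The variances are normalized so that each row of $S=(s_{xy})$ sums to one, and the eigenvalues then follow the semicircle law on $[-2,2]$. The model is expected to have an Anderson transition in $W$ \cite{FM}. On the delocalized side of the transition, the local eigenvalue statistics in the bulk should be those of the Gaussian unitary ensemble (GUE). This statement is known as bulk universality.

In high dimensions, bulk universality was first proved by Xu, Yang, Yau and Yin \cite[Theorem 1.3]{XYYY}, for $d\ge7$ and $W^{d+95}\ge L^{95+c}$. They obtain a local law and quantum unique ergodicity (QUE) from graphical expansions of arbitrarily high order, building on \cite{YYY1,YYY2}, and then compare $H$ with a matrix to which the theory of Dyson Brownian motion \cite{LSY} applies. Later, Yau and Yin \cite{YY} introduced a flow method based on a hierarchy of resolvent loops. It gives universality for $W\ge L^{1/2+\e}$ when $d=1$ \cite{YY,ER} and, for block variance profiles, for $W\ge L^\e$ when $d=2$ \cite{DYYY2} and $d\ge3$ \cite{DYYY3}. For $d\ge3$ it requires both the hierarchy and graphical expansions. Recently, such flows have been closed at the level of two resolvents for two-dimensional band matrices \cite{LaiYang} and for the Anderson model \cite{YangYin}.

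The purpose of this paper is to prove the universality theorem of \cite{XYYY} by elementary means. Its hypothesis can be written as $W^d(W/L)^{95}\ge L^c$. The entries of $S$ are at most of order $W^{-d}$, and its spectral gap is of order $(W/L)^2$. So the hypothesis allows us to lose a fixed power of the gap, and we show that with this allowance no information on spatial decay is needed. We prove the following.
\begin{itemize}
\item[(i)] Bulk universality holds for the matrices of \cite{XYYY} in every dimension if $W^{d+46}\ge L^{46+c}$.
\item[(ii)] It holds for every doubly stochastic variance matrix whose largest entry $1/M$ and spectral gap $\gamma$ satisfy $M\gamma^{23}\ge N^\e$.
\end{itemize}
No result from random matrix theory is used as an input. Along the way we obtain a local law and a QUE estimate under the same condition. We do not reprove the sharp local law and the QUE for $W\ge L^\e$, which are separate theorems of \cite{XYYY}, and we do not reach the range $W\ge L^\e$ of \cite{DYYY2,DYYY3}.

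\subsection{Main results}

All limits are taken along a sequence $N\to\infty$. We write $a\lesssim b$ if $a\le Cb$, and $a\lpl b$ if $a\le(\log N)^Cb$, for a constant $C$ and all large $N$. An event holds with high probability if, for every $D>0$, its complement has probability at most $N^{-D}$ for large $N$. The operator norm and the Hilbert--Schmidt norm are denoted by $\|\cdot\|$ and $\|\cdot\|_{\HS}$, and traces are not normalized. Throughout, we fix $\kappa\in(0,1)$ and an energy $E$ with $|E|\le2-\kappa$.

\begin{assumption}[Gaussian matrix]\label{as:H}
The matrix $S=(s_{xy})$ is $N\times N$, symmetric and doubly stochastic. The matrix $H$ is Hermitian, and its entries on and above the diagonal are independent centered Gaussian variables with $\E|h_{xy}|^2=s_{xy}$ and $\E h_{xy}^2=0$ for $x\ne y$.
\end{assumption}

The GUE is the case $S=J$, where $J$ is the matrix with all entries equal to $1/N$.

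\begin{assumption}[Band profile]\label{as:band}
The index set is the torus $\Z_L^d=(\Z\cap(-L/2,L/2])^d$, where $d$ is fixed, $W\to\infty$ and $L/W\to\infty$. The variances are positive and given by
\[
s_{xy}=\frac1{(2\pi)^dZ_{W,L}}\int_{\R^d}\psi(Wp)\,e^{\ii p\cdot[x-y]_L}\,\dd p .
\]
Here $[x-y]_L\in\Z_L^d$ is congruent to $x-y$ modulo $L$, $Z_{W,L}$ normalizes the row sums, and $\psi$ is a fixed real even Schwartz function with $\psi(0)=1$.
\end{assumption}

This is the model of \cite{XYYY}, without the further bounds on $\psi$ imposed there. Let $\lambda_\al$ and $u_\al$ be the eigenvalues and orthonormal eigenvectors of $H$, and let $\rho_H^{(k)}$ be the $k$-point marginal of the joint density of the unordered eigenvalues.

\begin{thm}[Bulk universality]\label{thm:main}
Let $d\ge1$ and $c_0>0$. Suppose that Assumptions \ref{as:H} and \ref{as:band} hold and that $W^{d+46}\ge L^{46+c_0}$. Then, for every $k\ge1$ and every continuous compactly supported $\cO:\R^k\to\R$,
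\[
\lim_{N\to\infty}\int_{\R^k}\cO(\boldsymbol\al)\,\big(\rho_H^{(k)}-\rho_{\mathrm{GUE}}^{(k)}\big)\Big(E+\frac{\boldsymbol\al}N\Big)\,\dd\boldsymbol\al=0 .
\]
\end{thm}

Since $W\le L$, this contains \cite[Theorem 1.3]{XYYY}. To state the property of $S$ that the proof uses, put
\[
S^\circ:=S-J,\qquad M:=\Big(\max_{x,y}s_{xy}\Big)^{-1}\le N,\qquad \gamma:=1-\|S^\circ\| .
\]

\begin{assumption}[Spectral gap]\label{as:gap}
There is a constant $\e>0$ such that $M\gamma^{23}\ge N^\e$ for large $N$.
\end{assumption}

\begin{lemma}\label{lem:gap}
Under Assumption \ref{as:band}, we have $M\gtrsim W^d$ and $\gamma\gtrsim(W/L)^2$.
\end{lemma}

\begin{thm}[Universality for general profiles]\label{thm:gen}
Suppose that Assumptions \ref{as:H} and \ref{as:gap} hold, and let $\mu_\al:=N(\lambda_\al-E)$. For $\cO$ as in Theorem \ref{thm:main}, the quantity
\begin{equation}\label{eq:stat}
\E\sum_{\al_1,\dots,\al_k\ \mathrm{distinct}}\cO(\mu_{\al_1},\dots,\mu_{\al_k})
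\end{equation}
converges as $N\to\infty$, and its limit is the same as for the GUE.
\end{thm}

The main step is an estimate on $G(z):=(H-z)^{-1}$. For $z\in\C\setminus\R$, let $m(z)$ be the Stieltjes transform of the semicircle law, that is, the root of $m^2+zm+1=0$ with $|m|<1$. From the rows of $S$ and $S^\circ=(s^\circ_{xy})$ we form the diagonal matrices
\[
S_x:=\diag(s_{xy})_y,\qquad S_x^\circ:=\diag(s^\circ_{xy})_y=S_x-N^{-1}I .
\]
All our scales are expressed through one small parameter:
\begin{equation}\label{eq:par}
\delta:=M^{-1/23},\qquad \Delta:=\delta^{11},\qquad \eta_*:=\delta^{-4}N^{-1}.
\end{equation}
Under Assumption \ref{as:gap}, we have $N^{-1/23}\le\delta\le\delta/\gamma\le N^{-\e/23}$. Finally, let $\mathbf D_\eta:=\{E+\ii t:t\in\R,\ |t|\ge\eta\}$.

\begin{thm}[Local law]\label{thm:ll}
Under Assumptions \ref{as:H} and \ref{as:gap}, the following holds with high probability. For all indices $x,y$ and all $z,z'\in\mathbf D_{\eta_*}$,
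\[
|G_{xx}(z)-m(z)|\le\delta,\qquad |\tr S_x^\circ G(z)|\le\Delta,\qquad |\tr S_x^\circ G(z)S_y^\circ G(z')|\le\Delta^2 .
\]
\end{thm}

\begin{corollary}[Delocalization and QUE]\label{cor:que}
Under the same assumptions, with high probability, for all $x$ and all $\lambda_\al,\lambda_\beta\in[E-\eta_*,E+\eta_*]$,
\[
|u_\al(x)|^2\lpl\eta_*,\qquad \big|Nu_\al^*S_xu_\beta-\mathbf 1_{\al=\beta}\big|\lpl\delta^7 .
\]
\end{corollary}

We have not tried to optimize the exponents.

\subsection{Some key ideas}

Gaussian integration by parts gives self-consistent equations for the three quantities in Theorem \ref{thm:ll}. The equation for two resolvents is a form of the $T$-equation of Erd\H os, Knowles, Yau and Yin \cite{EKYY}. As in \cite{XYYY}, we remove its zero mode by passing from $S$ to $S^\circ$. Solving it then costs only a factor $\gamma^{-1}\log N$.

The variance of the random term in this equation contains five resolvents, and this is where an expansion or a hierarchy usually starts. To avoid it, we write every resolvent as $RQR$ with $R=|G|^{1/2}$ and $\|Q\|\le1$. Long products then split into blocks $RS_xR$ and $RS_x^\circ R$. The two-resolvent bound says that $\|RS_x^\circ R\|_{\HS}\lpl\Delta$. It also implies $\|RS_xR\|\lpl\Delta+(N\eta)^{-1}$, because $S_x-S_x^\circ=N^{-1}I$. The first bound supplies the powers of $\Delta$ needed to reproduce the estimate, and the second supplies a small factor that compensates for $\gamma^{-1}$. The two are combined in \eqref{eq:key}, which is the central estimate of the paper.

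For the eigenvalues, we use the same integration by parts at $|\im z|\sim1/N$. By Theorem \ref{thm:ll}, every term containing $S^\circ$ is negligible there, and the loop equation of the GUE remains. For ratios of characteristic polynomials, this equation is a linear differential system with an explicit finite basis of solutions. Three elementary properties of the ratios single out one solution.

Several ingredients come from earlier work. Bootstrapping two-resolvent traces with traceless observables, and shortening products by means of $|G|$, are ideas of Cipolloni, Erd\H os and Schr\"oder \cite{CES1,CES2}; see \cite{ADXY} for mean-field variance profiles. The closest precedent for band matrices is \cite{LaiYang}, where long loops are bounded by Schatten norms of resolvent blocks. Recursive moment estimates of the kind we use appear in \cite{HKR,LS}, and for the $T$-equation in \cite{HM}. The moment bound in Lemma \ref{lem:mom} follows the idea of \cite{BMP}.

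The route from loop equations to universality, through linear differential equations, is due to Bourgade and Huang \cite{BH}. They characterize the $\mathrm{Sine}_\beta$ process for all rational $\beta>0$, and observe that QUE is the input needed for variance profiles. Guionnet, Huang and Wang \cite{GHW} follow this route, starting from a mesoscopic two-resolvent estimate, for polynomials in Wigner matrices. Our Proposition \ref{prop:uniq} is a version of the case $\beta=2$ of the theorem of \cite{BH}. We prove it directly, in about a page, using functions familiar from the formulas for GUE ratios \cite{AS}.

Section \ref{sec:eq} derives the self-consistent equations and the bounds on $R$. Section \ref{sec:main} proves the main results, except for Proposition \ref{prop:uniq}, which is proved in Section \ref{sec:uniq}. Lemma \ref{lem:gap} is checked in Appendix \ref{sec:gap}.

\section{Self-consistent equations}\label{sec:eq}

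In this section and the next, Assumptions \ref{as:H} and \ref{as:gap} are in force. We will often use that $|s^\circ_{xy}|\le1/M$ and $\sum_y|s^\circ_{xy}|\le2$.

\subsection{Equations for one and two resolvents}

We regard functions of $H$ as defined on the space of Hermitian matrices that vanish wherever $S$ does. On this space $H$ has a Gaussian density. Let $\partial_{xy}:=\partial/\partial h_{xy}$, which is a Wirtinger derivative if $x\ne y$. For a complex matrix $U$ vanishing wherever $S$ does, put $\partial_UF:=\sum_{x,y}U_{xy}\partial_{xy}F$. Then $\partial_UG(z)=-G(z)UG(z)$ for every non-real $z$.

Let $K$ be either $G(z)$ or $G(z)S_y^\circ G(z')$. With $\bfe_x$ the coordinate vectors, define
\[
\xi_x[K]:=(HK)_{xx}-\sum_as_{xa}\,\partial_{ax}K_{ax},\qquad U_x[K]:=S_xK\bfe_x\bfe_x^* .
\]
Gaussian integration by parts gives $\E[h_{xa}K_{ax}F]=s_{xa}\E[\partial_{ax}(K_{ax}F)]$. Summing over $a$, we get
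\begin{equation}\label{eq:ibp}
\E\big[\xi_x[K]\,F\big]=\E\big[\partial_{U_x[K]}F\big]\qquad\text{for every bounded Lipschitz function }F(H).
\end{equation}
We write $\xi[K]$ for the vector $(\xi_x[K])_x$, and $\odot$ for the entrywise product of vectors.

\begin{lemma}\label{lem:eq}
Let $G=G(z)$, $G'=G(z')$, $m=m(z)$, $m'=m(z')$ and $K=GS_y^\circ G'$. Define the vectors
\[
\bv=(G_{xx}-m)_x,\qquad \bv'=(G'_{xx}-m')_x,\qquad \bk=(K_{xx})_x,\qquad \bb=(s^\circ_{yx}G'_{xx})_x .
\]
Then
\begin{align}
(1-m^2S)\bv&=m\big(\bv\odot S\bv-\xi[G]\big),\label{eq:one}\\
(1-mm'S)\bk&=m\big(\bb+\bk\odot S\bv+\bv'\odot S\bk-\xi[K]\big).\label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
We have $HG=1+zG$, $\partial_{ax}G_{ax}=-G_{aa}G_{xx}$ and $\partial_{ax}K_{ax}=-G_{aa}K_{xx}-K_{aa}G'_{xx}$. Hence
\begin{align}
\xi_x[G]&=1+(z+\tr S_xG)\,G_{xx},\label{eq:xiG}\\
\xi_x[K]&=\bb_x+(z+\tr S_xG)\,K_{xx}+(S\bk)_x\,G'_{xx}.\nonumber
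\end{align}
Now insert $z+\tr S_xG=-1/m+(S\bv)_x$ and multiply by $m$.
\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
If $|\tau|\le1$ and $z$ is non-real with $\re z=E$, then
\[
\|(1-\tau S^\circ)^{-1}\|_{\ell^\infty\to\ell^\infty}+\|(1-m(z)^2S)^{-1}\|_{\ell^\infty\to\ell^\infty}\lpl\gamma^{-1}.
\]
\end{lemma}

\begin{proof}
For $j\ge1$, the matrix $(S^\circ)^j=S^j-J$ has $\ell^\infty\to\ell^\infty$ norm at most $\min\{2,\sqrt N(1-\gamma)^j\}$. Summing the Neumann series bounds the first term by $C\gamma^{-1}\log N$. For the second, use
\[
(1-m^2S)^{-1}=(1-m^2S^\circ)^{-1}+\frac{m^2}{1-m^2}\,J .
\]
Here $|1-m^2|\ge\kappa/2$. This is clear if $|m|\le1/2$, and otherwise follows from $|1-m^2|=|m|\,|z^2-4|^{1/2}$.
\end{proof}

\subsection{The control parameter}

\begin{defn}\label{def:Xi}
For $\eta\in[\eta_*,N]$, let $\cY_\eta$ be the family of all functions of $H$ of the form
\begin{equation}\label{eq:Y}
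\delta^{-1}\big(G_{xx}(z)-m(z)\big),\qquad \Delta^{-1}\tr S_x^\circ G(z),\qquad \Delta^{-2}\tr S_x^\circ G(z)S_y^\circ G(z'),
\end{equation}
with arbitrary $x,y$ and with $z,z'\in\mathbf D_\eta$. We set
\[
\Xi_\eta:=\sup_{Y\in\cY_\eta}|Y|,\qquad R\equiv R_\eta:=\big((H-E)^2+\eta^2\big)^{-1/4},\qquad \br_x:=R\bfe_x .
\]
\end{defn}

The family $\cY_\eta$ is closed under complex conjugation, and Theorem \ref{thm:ll} says that $\Xi_{\eta_*}\le1$ with high probability. By the spectral theorem,
\begin{equation}\label{eq:RQR}
G(z)=RQ_zR\quad\text{with}\quad\|Q_z\|\le1\qquad\text{for all }z\in\mathbf D_\eta .
\end{equation}

\begin{lemma}\label{lem:R}
Let $\eta\in[\eta_*,N]$. If $\Xi_\eta\le2$, then for all $x$,
\[
\|\br_x\|\lpl1,\qquad \|RS_x^\circ R\|_{\HS}\lpl\Delta,\qquad N^{-1}\|R\|^2+\|RS_xR\|+\big\|R\,|S_x^\circ|\,R\big\|\lpl\delta^4 .
\]
\end{lemma}

\begin{proof}
Let $A_j:=\im G(E+\ii2^j\eta)\ge0$. Given $t\ge0$, the least $j\ge0$ with $2^j\eta\ge t$ satisfies
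\[
\frac{2^j\eta}{t^2+4^j\eta^2}\ge\frac1{2^{j+1}\eta}\ge\frac1{4\sqrt{t^2+\eta^2}} .
\]
Hence $R^2\le4\sum_{j\ge0}A_j$. Since $(A_j)_{xx}\le\min\{3,2^{-j}\eta^{-1}\}$, we get $\|\br_x\|^2=(R^2)_{xx}\lesssim\log N$.

The trace $\tr AS_x^\circ A'S_x^\circ$ is increasing in each of the positive semidefinite matrices $A$ and $A'$. Therefore
\[
\|RS_x^\circ R\|_{\HS}^2\le16\sum_{j,l\ge0}\tr A_jS_x^\circ A_lS_x^\circ\lesssim\sum_{j,l\ge0}\min\{\Delta^2,2^{-j-l}\eta^{-2}\}\lpl\Delta^2 .
\]
In the middle step we used $\Xi_\eta\le2$ with $\im G(z)=(G(z)-G(\bar z))/2\ii$, and the bounds $\|A_j\|\le2^{-j}\eta^{-1}$ and $\|S_x^\circ\|_{\HS}\le2$.

Finally, $N^{-1}\|R\|^2\le(N\eta)^{-1}\le\delta^4$. The remaining bounds follow because $S_x$ and $|S_x^\circ|$ both lie between $0$ and $S_x^\circ+2N^{-1}I$, and $\Delta\le\delta^4$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Proof of the local law}

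Theorem \ref{thm:ll} is a consequence of the following proposition, whose proof is deferred to Section \ref{sec:dec}.

\begin{proposition}\label{prop:dec}
Let $\eta\in[\eta_*,N]$ and $Y\in\cY_\eta$. There are a scalar $\cE$ and a matrix $U$, both bounded functions of $H$, such that
\begin{equation}\label{eq:dec}
\E[YF]=\E[\cE F]+\E[\partial_UF]
\end{equation}
for every bounded Lipschitz function $F$. Moreover, uniformly in $\eta$ and $Y$,
\begin{equation}\label{eq:small}
|\cE|+\sup_{Y'\in\cY_\eta}|\partial_UY'|\lpl\delta/\gamma\qquad\text{on the set }\{\Xi_\eta\le2\}.
\end{equation}
\end{proposition}

\begin{proof}[\bf Proof of Theorem \ref{thm:ll}]
We begin with two consequences of $\|G(z)\|\le|\im z|^{-1}$. The functions \eqref{eq:Y} are $N^C$-Lipschitz in $H$ and in their spectral parameters. Each of them is also at most $N^C/|\im z|$, where $z$ is any one of its spectral parameters. It follows that $\Xi_\eta$ is $N^C$-Lipschitz in $H$ and in $\eta$, and that the supremum defining it is attained.

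Fix $\eta\in[\eta_*,N]$ and $Y\in\cY_\eta$, and take $\cE$ and $U$ from Proposition \ref{prop:dec}. For large $N$, the left side of \eqref{eq:small} is at most $\theta:=N^{-\e/24}$ on $\{\Xi_\eta\le2\}$. Consider the Lipschitz cutoff
\[
\chi:=\min\{1,(2-\Xi_\eta)_+\}.
\]
We claim that $|\partial_U\chi|\le\theta$ at every point where $\chi$ is differentiable, and hence almost everywhere. If $\chi\in\{0,1\}$ at such a point, then $\chi$ has an extremum there and its derivative vanishes. Otherwise $1<\Xi_\eta<2$, and we choose $Y'$ attaining the supremum. The function $\Xi_\eta-|Y'|$ has a minimum at the point, so $\partial_U\chi=-\partial_U|Y'|$. The claim follows because both $Y'$ and $\overline{Y'}$ belong to $\cY_\eta$.

For an integer $p\ge1$, apply \eqref{eq:dec} with $F=\chi^{2p}Y^{p-1}\overline Y{}^{p}$. Since $|\chi Y|\le2$, we obtain
\[
\E|\chi Y|^{2p}\le(2p+1)\theta\,\E|\chi Y|^{2p-1}+(2p-1)\theta\,\E|\chi Y|^{2p-2}\le7p\theta\,\E|\chi Y|^{2p-2}.
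\]
Thus $\E|\chi Y|^{2p}\le p!\,(7\theta)^p$, and $|\chi Y|\le1/4$ with high probability by Markov's inequality. By the first paragraph, $\Xi_\eta$ exceeds the maximum of $|Y|$ over a suitable deterministic subfamily of size $N^C$ by at most $1/8$. As $\chi=1$ on $\{\Xi_\eta\le1\}$, a union bound shows that
\begin{equation}\label{eq:gapXi}
\Xi_\eta\notin[1/2,1]\quad\text{with high probability, uniformly in }\eta\in[\eta_*,N].
\end{equation}

Choose a decreasing grid of $N^C$ values of $\eta$ from $N$ to $\eta_*$, so fine that $\Xi_\eta$ changes by at most $1/2$ at each step. With high probability, \eqref{eq:gapXi} holds on the whole grid. At its first point we have $\Xi_N\lesssim(N\Delta)^{-1}=o(1)$ for every $H$. By induction along the grid, $\Xi_{\eta_*}<1/2$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:que}]
Take $\eta=\eta_*$. Both $u_\al$ and $u_\beta$ are eigenvectors of $R$ with eigenvalues at least $(2\eta_*)^{-1/2}$. Hence $|u_\al(x)|^2\le2\eta_*\|\br_x\|^2$ and $|u_\al^*S_x^\circ u_\beta|\le2\eta_*\|RS_x^\circ R\|$. Now use Theorem \ref{thm:ll}, Lemma \ref{lem:R} and $N\eta_*\Delta=\delta^7$.
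\end{proof}

\subsection{Proof of Proposition \ref{prop:dec}}\label{sec:dec}

The next lemma contains the bounds on products of resolvents that we need. For a vector $\bff$, put $\|\bff\|_*:=\max_a\sum_xs_{ax}|\bff_x|\le\|\bff\|_\infty$.

\begin{lemma}\label{lem:key}
Suppose that $\Xi_\eta\le2$. For every $Y'\in\cY_\eta$ and every direction $U$,
\begin{equation}\label{eq:der}
|\partial_UY'|\lpl\delta^{-1}\|RUR\|_{\HS}.
\end{equation}
If $K=RQR$, then for all $x$ and $a$,
\begin{align}
\|(K_{yy})_y\|_*&\lpl\delta^2\|Q\|_{\HS},\label{eq:diag}\\
\|RU_x[K]R\|_{\HS}&\lpl\delta^4\|Q\|,\label{eq:Ux}\\
\Big\|\sum_xs^\circ_{ax}\,RU_x[K]R\Big\|_{\HS}&\lpl\delta^2\Delta\|Q\|.\label{eq:key}
\end{align}
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:R} throughout. By \eqref{eq:RQR}, $\partial_UG(z)=-RQ_z(RUR)Q_zR$. Thus $|\partial_UG_{xx}|\le\|\br_x\|^2\|RUR\|$. The derivative of $\tr S_x^\circ G$ is, up to sign, the trace of a product of $RUR$, $RS_x^\circ R$ and contractions, so it is $\lpl\Delta\|RUR\|_{\HS}$. The derivative of $\tr S_x^\circ GS_y^\circ G'$ is a sum of two such traces, each with the additional factor $RS_y^\circ R$, so it is $\lpl\Delta^2\|RUR\|_{\HS}$. This proves \eqref{eq:der}.

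Since $K_{yy}=\br_y^*Q\br_y$, we have
\[
\sum_ys_{ay}|K_{yy}|^2\lpl\sum_ys_{ay}\|Q\br_y\|^2=\tr Q(RS_aR)Q^*\lpl\delta^4\|Q\|_{\HS}^2 .
\]
The Cauchy--Schwarz inequality now gives \eqref{eq:diag}. The bound \eqref{eq:Ux} is immediate from the identity $RU_x[K]R=(RS_xR)Q\br_x\br_x^*$.

For \eqref{eq:key}, substitute $S_x=N^{-1}I+S_x^\circ$ in the same identity. Let $V$ be the matrix whose $x$-th column is $(RS_x^\circ R)Q\br_x$. Then
\[
\sum_xs^\circ_{ax}\,RU_x[K]R=N^{-1}R^2Q\,(RS_a^\circ R)+VS_a^\circ R .
\]
The first term has Hilbert--Schmidt norm $\lpl\delta^4\Delta\|Q\|$. Every column of $V$ has length $\lpl\Delta\|Q\|$, and $\sum_x|s^\circ_{ax}|\le2$. Hence
\[
\|VS_a^\circ R\|_{\HS}\le\big\|V|S_a^\circ|^{1/2}\big\|_{\HS}\,\big\|R\,|S_a^\circ|\,R\big\|^{1/2}\lpl\Delta\|Q\|\cdot\delta^2 .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:dec}]
In the notation of Lemma \ref{lem:eq}, the functions \eqref{eq:Y} are the coordinates of $\delta^{-1}\bv$, $\Delta^{-1}S^\circ\bv$ and $\Delta^{-2}S^\circ\bk$. Since $S^\circ(1-\tau S)=(1-\tau S^\circ)S^\circ$, equations \eqref{eq:one} and \eqref{eq:two} give
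\begin{align}
\delta^{-1}\bv&=\delta^{-1}m\,(1-m^2S)^{-1}\big(\bv\odot S\bv-\xi[G]\big),\label{eq:I}\\
\Delta^{-1}S^\circ\bv&=\Delta^{-1}m\,(1-m^2S^\circ)^{-1}S^\circ\big(\bv\odot S\bv-\xi[G]\big),\label{eq:II}\\
\Delta^{-2}S^\circ\bk&=\Delta^{-2}m\,(1-mm'S^\circ)^{-1}S^\circ\big(\bb+\bk\odot S\bv+\bv'\odot S\bk-\xi[K]\big).\label{eq:III}
\end{align}
In each case, we read off a decomposition $Y=\cE+\sum_xc_x\xi_x$, where $\cE$ collects the terms without $\xi$ and the coefficients $c_x$ are deterministic. By \eqref{eq:ibp}, the identity \eqref{eq:dec} holds with $U:=\sum_xc_xU_x$. It remains to prove \eqref{eq:small}, so assume that $\Xi_\eta\le2$. By Lemma \ref{lem:stab}, each inverse in \eqref{eq:I}--\eqref{eq:III} costs a factor $\lpl\gamma^{-1}$. By \eqref{eq:RQR} and Lemma \ref{lem:R},
\[
K=RQR\quad\text{with}\quad Q=Q_z(RS_y^\circ R)Q_{z'},\qquad\|Q\|\le\|Q\|_{\HS}\lpl\Delta .
\]

We first bound $U$. In case \eqref{eq:I}, the estimate \eqref{eq:Ux} gives $\|RUR\|_{\HS}\lpl\delta^3/\gamma$. In cases \eqref{eq:II} and \eqref{eq:III}, the estimate \eqref{eq:key} gives $\|RUR\|_{\HS}\lpl\delta^2/\gamma$. By \eqref{eq:der}, we have $|\partial_UY'|\lpl\delta/\gamma$ in all three cases.

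We turn to $\cE$. In case \eqref{eq:I}, it suffices to note that $\|\bv\odot S\bv\|_\infty\le4\delta^2$. For the other two cases we use the inequality
\begin{equation}\label{eq:prod}
\|S^\circ(\bff\odot S\bff')\|_\infty\le\|\bff'\|_*\|S^\circ\bff\|_\infty+2\|\bff\|_*\|S^\circ\bff'\|_\infty .
\end{equation}
To see it, write $S\bff'=J\bff'+S^\circ\bff'$, and note that $N^{-1}\sum_x|\bff_x|\le\|\bff\|_*$ for every vector $\bff$ because $S$ is doubly stochastic. Thus $J\bff'$ is a constant vector with entries bounded by $\|\bff'\|_*$, and $\sum_x|s^\circ_{ax}||\bff_x|\le2\|\bff\|_*$. These two facts give the two terms of \eqref{eq:prod}.

From $\Xi_\eta\le2$ and \eqref{eq:diag}, we have
\[
\|\bv\|_*\le2\delta,\qquad\|S^\circ\bv\|_\infty\le2\Delta,\qquad\|\bk\|_*\lpl\delta^2\Delta,\qquad\|S^\circ\bk\|_\infty\le2\Delta^2,
\]
and $\bv'$ obeys the same bounds as $\bv$. Also $\|\bb\|_\infty\le3/M=3\delta\Delta^2$. Hence \eqref{eq:prod} yields
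\[
\|S^\circ(\bv\odot S\bv)\|_\infty\lesssim\delta\Delta,\qquad\|S^\circ(\bb+\bk\odot S\bv+\bv'\odot S\bk)\|_\infty\lpl\delta\Delta^2 .
\]
So $|\cE|\lpl\delta/\gamma$ in all three cases.
\end{proof}

\subsection{Proof of the bulk universality}

We now work with the rescaled eigenvalues $\mu_\al=N(\lambda_\al-E)$. Write $\partial_\al:=\partial/\partial\mu_\al$ and
\[
g(\zeta):=\sum_\al\frac1{\mu_\al-\zeta}=\frac1N\tr G\Big(E+\frac\zeta N\Big),\qquad P(\zeta):=\prod_\al(\mu_\al-\zeta).
\]
We have $\sum_\al|\mu_\al-\ii|^{-2}=\im g(\ii)$ and $g(\zeta)-g(\ii)=(\zeta-\ii)\sum_\al(\mu_\al-\zeta)^{-1}(\mu_\al-\ii)^{-1}$. Consequently,
\begin{equation}\label{eq:gi}
|g(\zeta)|+\sum_\al|\mu_\al-\zeta|^{-2}\lesssim|g(\ii)|\qquad\text{locally uniformly in }\zeta\in\C\setminus\R .
\end{equation}

\begin{lemma}[Loop equation]\label{lem:loop}
Fix $\zeta\in\C\setminus\R$. There is a random variable $\mathfrak e\ge0$, with $\E\mathfrak e^p\to0$ for every $p\ge1$, that has the following property. Let $F$ be a smooth symmetric function of $(\mu_1,\dots,\mu_N)$ which, for each $N$, is bounded and has bounded gradient. Put $F^\sharp:=|F|+\max_\al|\mu_\al-\ii|\,|\partial_\al F|$. Then
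\begin{equation}\label{eq:loop}
\bigg|\E\Big[\big(g(\zeta)^2+Eg(\zeta)+1\big)F-\sum_\al\frac{\partial_\al F}{\mu_\al-\zeta}\Big]\bigg|\le\E\big[\mathfrak eF^\sharp\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $z=E+\zeta/N$, $G=G(z)$ and $g=g(\zeta)$. By first order perturbation theory and the symmetry of $F$, we have $\partial_UF=\tr U\nabla F$, where $\nabla F:=N\sum_\al(\partial_\al F)u_\al u_\al^*$. We average \eqref{eq:ibp} over $x$, with $K=G$. By \eqref{eq:xiG} and $S_x=N^{-1}I+S_x^\circ$,
\begin{align*}
\frac1N\sum_x\xi_x[G]&=g^2+Eg+1+\frac{\zeta g}N+\frac1N\sum_xG_{xx}\tr S_x^\circ G,\\
\frac1N\sum_x\partial_{U_x[G]}F&=\sum_\al\frac{\partial_\al F}{\mu_\al-\zeta}+\frac1N\sum_x\big((\nabla F)S_x^\circ G\big)_{xx}.
\end{align*}
We claim that on the event $\{\Xi_{\eta_*}\le1\}$, for all $x$,
\begin{equation}\label{eq:err}
|g|/N\lpl\delta,\qquad|G_{xx}\tr S_x^\circ G|\lpl\delta,\qquad\big|\big((\nabla F)S_x^\circ G\big)_{xx}\big|\lpl\delta F^\sharp .
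\end{equation}
The same bounds with $N^C$ in place of $\delta$ hold for every $H$. In view of Theorem \ref{thm:ll}, the lemma then follows with $\mathfrak e:=(\log N)^C\delta+N^C\mathbf 1(\Xi_{\eta_*}>1)$.

To prove \eqref{eq:err}, let $z_*=E+\ii\eta_*$ and $R=R_{\eta_*}$. For real $\lambda$, we have $|\lambda-z_*|\lesssim\delta^{-4}|\lambda-z|$, and the same holds with $E+\ii/N$ in place of $z$. Hence
\[
G=RQR,\qquad\nabla F=RQ'R,\qquad\|Q\|\lesssim\delta^{-4},\qquad\|Q'\|\lesssim\delta^{-4}F^\sharp .
\]
Lemma \ref{lem:R} gives $|G_{xx}|\lpl\delta^{-4}$, which implies the first bound in \eqref{eq:err} because $1/N\le\delta^{23}$. It also gives the third, since $|\br_x^*Q'(RS_x^\circ R)Q\br_x|\lpl\delta^{-8}\Delta F^\sharp$.

For the second bound, the resolvent identity reads $G=G(z_*)+(z-z_*)R\,QG(z_*)\,R$, and Ward's identity gives $\|G(z_*)\|_{\HS}^2=\eta_*^{-1}\im\tr G(z_*)\le2N/\eta_*$. Therefore
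\[
|\tr S_x^\circ G|\lesssim\Delta+\eta_*\|RS_x^\circ R\|_{\HS}\|Q\|\,\|G(z_*)\|_{\HS}\lpl\Delta\,\delta^{-4}\sqrt{N\eta_*}=\delta^5 .
\]
Multiplying by $|G_{xx}|\lpl\delta^{-4}$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:mom}
Every moment of $|g(\ii)|$ is bounded uniformly in $N$. Moreover, there is a sequence $T_N\to\infty$ such that, for every constant $C>0$,
\begin{equation}\label{eq:exp}
\E\big[e^{C|g(\ii)|}\,\mathbf 1(|g(\ii)|\le T_N)\big]\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
Write $g=g(\ii)$, and apply Lemma \ref{lem:loop} with $\zeta=\ii$ and $F=g^{p-1}\bar g^{p+1}$, where $p\ge1$. Since $|\partial_\al F|\le2p|g|^{2p-1}|\mu_\al-\ii|^{-2}$, the sum over $\al$ in \eqref{eq:loop} is at most $2p|g|^{2p}$ in modulus, and $F^\sharp\le|g|^{2p}+2p|g|^{2p-1}$. By H\"older's inequality, $\Lambda:=(\E|g|^{2p+2})^{1/(2p+2)}$ satisfies
\[
\Lambda^{2p+2}\le2\Lambda^{2p+1}+(2p+1)\Lambda^{2p}+o(1)\big(\Lambda^{2p}+\Lambda^{2p-1}\big).
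\]
Hence $\limsup_N\E|g|^{2p}\le(C_0p)^p$ with an absolute constant $C_0$.

For fixed $T$, expand $\exp(c\min\{|g|,T\}^2)$ in a power series. Its terms are dominated by $(cT^2)^p/p!$, so
\[
\limsup_N\E\exp\big(c\min\{|g|,T\}^2\big)\le1+\sum_{p\ge1}\frac{(cC_0p)^p}{p!}\le2
\]
for a small absolute constant $c>0$. If $T_N\to\infty$ slowly enough, then $\E\exp(c\min\{|g|,T_N\}^2)\le3$ for large $N$. This implies \eqref{eq:exp}.
\end{proof}

We will apply the loop equation to ratios of characteristic polynomials. From now on, $z_j$ and $w_j$ denote variables on the same scale as $\zeta$. For $n\ge0$, let
\[
\boldsymbol\zeta=(\zeta_1,\dots,\zeta_{2n})=(z_1,\dots,z_n,w_1,\dots,w_n)\in(\C\setminus\R)^n\times\C^n .
\]
Put $q_a=1$ for $a\le n$ and $q_a=-1$ for $a>n$, and define the differential operators
\[
D_a:=q_a\frac\partial{\partial\zeta_a},\qquad\cL_a:=D_a^2+ED_a+1+\sum_{b\ne a}\frac{q_b}{\zeta_a-\zeta_b}\,(D_a-D_b).
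\]

\begin{proposition}[Uniqueness]\label{prop:uniq}
There is at most one sequence of holomorphic functions $Z^{(n)}$ on $(\C\setminus\R)^n\times\C^n$, $n\ge0$, with $Z^{(0)}=1$ and the following properties.
\begin{itemize}
\item[(a)] For every $a$, we have $\cL_aZ^{(n)}=0$ wherever the coordinates of $\boldsymbol\zeta$ are distinct.
\item[(b)] $Z^{(n)}$ stays bounded when one $z_j$ moves vertically away from the real axis and the other variables are fixed.
\item[(c)] On each hyperplane $z_i=w_j$, the function $Z^{(n)}$ equals $Z^{(n-1)}$ of the remaining variables.
\item[(d)] $|Z^{(n)}|\le1$ whenever $w_j=\bar z_j$ for all $j$.
\end{itemize}
\end{proposition}

We postpone the proof to Section \ref{sec:uniq}, and first complete the proof of universality.

\begin{proof}[\bf Proof of Theorem \ref{thm:gen}]
\emph{Step 1: Ratios.} Let $\omega:=\omega_0(|g(\ii)|/T_N)$, where $\omega_0$ is a smooth function with values in $[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. By Lemma \ref{lem:mom}, $\P(\omega=1)\to1$. Define
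\[
\Phi(\boldsymbol\zeta):=\prod_{j=1}^n\frac{P(w_j)}{P(z_j)},\qquad Z_N^{(n)}(\boldsymbol\zeta):=\E\big[\omega\,\Phi(\boldsymbol\zeta)\big].
\]
The inequality $|1+t|\le\exp(\re t+|t|^2/2)$ gives
\[
\Big|\frac{P(w)}{P(z)}\Big|=\prod_\al\Big|1+\frac{z-w}{\mu_\al-z}\Big|\le\exp\Big(|z-w|\,|g(z)|+\frac{|z-w|^2}2\sum_\al|\mu_\al-z|^{-2}\Big).
\]
By \eqref{eq:gi}, we get $|\Phi|\le e^{C|g(\ii)|}$ locally uniformly in $\boldsymbol\zeta$. So by \eqref{eq:exp}, the holomorphic functions $Z_N^{(n)}$ are locally bounded uniformly in $N$. By Montel's theorem, every subsequence has a further subsequence along which, for all $n$, they converge locally uniformly with all derivatives to functions $Z^{(n)}$.

We check that any such limit satisfies the hypotheses of Proposition \ref{prop:uniq}. Clearly $Z^{(0)}=1$, and (c) and (d) are inherited from $\Phi$. Property (b) holds because $|P(z_j)|$ increases with $|\im z_j|$, so that the bound on $\E[\omega|\Phi|]$ at the starting point remains valid along the ray.

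For (a), we may assume by continuity that all $\zeta_b$ are non-real. Then
\[
D_a\Phi=g(\zeta_a)\Phi,\qquad D_a^2\Phi=\big(g(\zeta_a)^2+q_ag'(\zeta_a)\big)\Phi,\qquad\partial_\al\Phi=-\Phi\sum_b\frac{q_b}{\mu_\al-\zeta_b}.
\]
By partial fractions, these formulas give
\[
\cL_a\Phi=\big(g(\zeta_a)^2+Eg(\zeta_a)+1\big)\Phi-\sum_\al\frac{\partial_\al\Phi}{\mu_\al-\zeta_a}.
\]
Apply Lemma \ref{lem:loop} with $\zeta=\zeta_a$ and $F=\omega\Phi$. We have $|\partial_\al\omega|\lesssim T_N^{-1}|\mu_\al-\ii|^{-2}$, and both $\omega$ and $\partial_\al\omega$ vanish when $|g(\ii)|>T_N$. Hence
\[
\big|\cL_aZ_N^{(n)}\big|\lesssim\E\Big[\big(\mathfrak e+T_N^{-1}|g(\ii)|\big)\,e^{C|g(\ii)|}\,\mathbf 1(|g(\ii)|\le T_N)\Big]\to0
\]
by \eqref{eq:exp} and the Cauchy--Schwarz inequality. This proves (a).

By Proposition \ref{prop:uniq}, the whole sequence $Z_N^{(n)}$ converges, and its limit does not depend on the variance matrices. We call such a limit \emph{universal}. The GUE satisfies Assumption \ref{as:gap} with $M=N$ and $\gamma=1$, so a universal limit agrees with the GUE limit.

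\smallskip
\emph{Step 2: Eigenvalue sums.} Differentiating $Z_N^{(k)}$ once in each $z_j$ and then setting $w_j=z_j$ gives $\E[\omega\prod_jg(z_j)]$. By \eqref{eq:gi} and Lemma \ref{lem:mom}, removing $\omega$ changes this by $o(1)$. So $\E\prod_{j=1}^kg(z_j)$ has a universal limit, locally uniformly in $(\C\setminus\R)^k$. Since $\overline{g(z)}=g(\bar z)$, the same holds for $\E\prod_j\im g(z_j)$.

Let $\Sigma(\cO):=\sum_{\al_1,\dots,\al_k}\cO(\mu_{\al_1},\dots,\mu_{\al_k})$, where the indices need not be distinct. For $0<t<1$, let $\cO_t$ be the convolution of $\cO$ with the Poisson kernel $t/(\pi(y^2+t^2))$ in each variable. Then
\[
\E\Sigma(\cO_t)=\pi^{-k}\int_{\R^k}\cO(\mathbf y)\,\E\prod_{j=1}^k\im g(y_j+\ii t)\,\dd\mathbf y
\]
has a universal limit. Moreover, $|\cO_t-\cO|(\mathbf y)\le\e_t\prod_j(1+y_j^2)^{-1}$, with $\e_t\to0$ as $t\to0$. Indeed, suppose that $\cO$ is supported in $[-A,A]^k$. On $[-2A,2A]^k$ we have $\cO_t\to\cO$ uniformly, and outside this cube $|\cO_t(\mathbf y)|\lesssim t\prod_j(1+y_j^2)^{-1}$. It follows that
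\[
\big|\E\Sigma(\cO_t)-\E\Sigma(\cO)\big|\le\e_t\,\E(\im g(\ii))^k\lesssim\e_t
\]
uniformly in $N$. Hence $\E\Sigma(\cO)$ has a universal limit. By inclusion--exclusion, \eqref{eq:stat} is a fixed linear combination of such expectations, for $\cO$ and its restrictions to diagonals. This proves the theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:gap}, $M\gamma^{23}\gtrsim W^{d+46}L^{-46}\ge N^{c_0/d}$, so Assumption \ref{as:gap} holds. The integral of $\cO(\boldsymbol\al)\rho_H^{(k)}(E+\boldsymbol\al/N)$ equals \eqref{eq:stat} multiplied by $N^k(N-k)!/N!=1+o(1)$, and likewise for the GUE. Now apply Theorem \ref{thm:gen}.
\end{proof}

\section{Proof of Proposition \ref{prop:uniq}}\label{sec:uniq}

Fix signs $\epsilon_1,\dots,\epsilon_n\in\{+,-\}$. Let $\Omega$ be the set of $\boldsymbol\zeta$ with distinct coordinates such that $\im z_j$ has sign $\epsilon_j$ for each $j$. It is a convex open set with finitely many complex hyperplanes removed, so it is connected. Let $m_\pm:=(-E\pm\ii\sqrt{4-E^2})/2$ be the roots of $m^2+Em+1=0$, and write $\zeta_{ab}:=\zeta_a-\zeta_b$. For $\sigma\in\{+,-\}^{2n}$, define
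\begin{equation}\label{eq:Psi}
\Psi_\sigma(\boldsymbol\zeta):=\exp\Big(\sum_aq_am_{\sigma_a}\zeta_a\Big)\prod_{a:\,\sigma_a=+}\ \prod_{b:\,\sigma_b=-}\zeta_{ab}^{-q_aq_b}.
\end{equation}

\begin{lemma}\label{lem:basis}
The $4^n$ functions $\Psi_\sigma$ form a basis of the space of holomorphic functions $Z$ on $\Omega$ that satisfy $\cL_aZ=0$ for all $a$.
\end{lemma}

\begin{proof}
The equation $\cL_aZ=0$ expresses $D_a^2Z$ through $Z$ and its first derivatives. Differentiating it, we see that every derivative of $Z$ with a repeated index is a combination of derivatives of lower order. By induction on the order, the Taylor series of $Z$ at a point is determined by its $4^n$ derivatives without repeated indices. So the space of solutions has dimension at most $4^n$. The $\Psi_\sigma$ are linearly independent, because exponentials of distinct linear forms are linearly independent over the rational functions.

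It remains to check that $\cL_a\Psi_\sigma=0$. For every index $a$,
\[
D_a\Psi_\sigma=(m_{\sigma_a}-t_a)\Psi_\sigma,\qquad t_a:=\sum_{b:\,\sigma_b\ne\sigma_a}\frac{q_b}{\zeta_{ab}} .
\]
Now fix $a$ and put $m=m_{\sigma_a}$. Let $b$ run over the indices with $\sigma_b\ne\sigma_a$, and $c$ over the indices $c\ne a$ with $\sigma_c=\sigma_a$. Since $m-m_{\sigma_b}=2m+E$,
\begin{align*}
\frac{\cL_a\Psi_\sigma}{\Psi_\sigma}={}&(m-t_a)^2+E(m-t_a)+1+\sum_b\frac{q_b}{\zeta_{ab}}\,(2m+E-t_a)\\
&+\sum_b\frac{q_b}{\zeta_{ab}}\Big(\frac{q_a}{\zeta_{ab}}+t_b\Big)-\sum_c\frac{q_c}{\zeta_{ac}}\,(t_a-t_c).
\end{align*}
The first line on the right equals $m^2+Em+1=0$. In the second line, $q_a/\zeta_{ab}+t_b=\sum_cq_c/\zeta_{bc}$. So that line equals
\[
\sum_{b,c}q_bq_c\bigg[\frac1{\zeta_{ab}\zeta_{bc}}-\frac1{\zeta_{ac}}\Big(\frac1{\zeta_{ab}}+\frac1{\zeta_{bc}}\Big)\bigg],
\]
and each bracket vanishes because $\zeta_{ab}+\zeta_{bc}=\zeta_{ac}$.
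\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:uniq}]
We argue by induction on $n$. Suppose that two such sequences agree at level $n-1$, and let $Z$ be their difference at level $n$. By (a) and Lemma \ref{lem:basis}, we have $Z=\sum_\sigma c_\sigma\Psi_\sigma$ on $\Omega$ for some constants $c_\sigma$. We use (b), (c) and (d) in turn to show that all $c_\sigma$ vanish.

First, fix $j\le n$, and split the sum according to whether $\sigma_j=\epsilon_j$. As functions of $z_j$, the two parts are $e^{m_{\epsilon_j}z_j}$ and $e^{m_{-\epsilon_j}z_j}$ times rational functions. When $z_j$ moves vertically away from the real axis, the first exponential decays and the second grows. By (b), the second part vanishes identically. By linear independence, $c_\sigma=0$ unless
\begin{equation}\label{eq:signs}
\sigma_j=\epsilon_j\quad\text{for all }j\le n .
\end{equation}

Second, fix $i,j\le n$, and let $w_j\to z_i$ while the other coordinates stay distinct. By (c) and the induction hypothesis, $Z\to0$. If $\sigma_i\ne\sigma_{n+j}$, then $\Psi_\sigma\to0$, because it contains the factor $z_i-w_j$. If $\sigma_i=\sigma_{n+j}$, then the contributions of $z_i$ and $w_j$ to \eqref{eq:Psi} cancel in the limit. In that case $\Psi_\sigma$ tends to the function $\Psi_{\sigma'}$ of the remaining variables, where $\sigma'$ is $\sigma$ with these two entries deleted. Under \eqref{eq:signs}, both deleted entries equal $\epsilon_i$, so $\sigma'$ determines $\sigma$. Since the $\Psi_{\sigma'}$ are linearly independent, $c_\sigma=0$ whenever $\sigma_i=\sigma_{n+j}$ for some $i,j\le n$.

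At most one $\sigma$ is left. It assigns the sign $\epsilon_1$ to every $z_i$ and the opposite sign to every $w_j$. Set $w_j=\bar z_j$ for all $j$. Since $m_-=\overline{m_+}$, the exponential in \eqref{eq:Psi} has modulus one, so
\[
|Z|=|c_\sigma|\prod_{i,j}|z_i-\bar z_j| .
\]
The product is unbounded, while $|Z|\le2$ by (d). Hence $c_\sigma=0$. Thus $Z=0$ on $\Omega$ for every choice of the signs $\epsilon_j$, and $Z=0$ everywhere by continuity.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:gap}}\label{sec:gap}

Let $\varphi(t):=(2\pi)^{-d}\int\psi(p)e^{\ii p\cdot t}\,\dd p$. This is a real Schwartz function with integral $\psi(0)=1$, and
\[
s_{xy}=Z_{W,L}^{-1}W^{-d}\varphi\big([x-y]_L/W\big).
\]
The constant $Z_{W,L}=W^{-d}\sum_{x\in\Z_L^d}\varphi(x/W)$ is a Riemann sum that tends to $1$. Hence $M\gtrsim W^d$.

The function $\varphi$ is bounded below by a positive constant on some fixed cube. Since $L/W\to\infty$, there is a discrete cube $B\subset\Z_L^d$ of side $\ell$, with $W\lesssim\ell\lesssim W$, on which $s_{x0}\gtrsim W^{-d}$. So the probability distribution $(s_{x0})_x$ dominates $c$ times the uniform distribution on $B$, for a constant $c>0$. The nonzero eigenvalues of $S^\circ$ are among the numbers $\hat s(p):=\sum_xs_{x0}e^{\ii p\cdot x}$ with $p\in(2\pi/L)\Z_L^d\setminus\{0\}$. Every such $p$ has a coordinate $\vartheta$ with $2\pi/L\le|\vartheta|\le\pi$, and
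\[
|\hat s(p)|\le1-c+c\,\phi,\qquad\phi:=\bigg|\frac1\ell\sum_{j=1}^\ell e^{\ii j\vartheta}\bigg| .
\]
If $\ell|\vartheta|\le\pi$, then
\[
1-\phi^2=\frac1{\ell^2}\sum_{j,j'=1}^\ell\big(1-\cos((j-j')\vartheta)\big)\gtrsim\ell^2\vartheta^2\gtrsim(W/L)^2 .
\]
Otherwise $\phi\le(\ell\sin(\pi/2\ell))^{-1}\le2^{-1/2}$, as $\ell\ge2$. In both cases $1-|\hat s(p)|\gtrsim(W/L)^2$, which proves the bound on $\gamma$. \qed

\begin{thebibliography}{99}

\bibitem{ADXY} A. Adhikari, S. Dubova, C. Xu and J. Yin. Eigenstate thermalization hypothesis for generalized Wigner matrices. arXiv:2302.00157.

\bibitem{AS} A. V. Andreev and B. D. Simons. Correlators of spectral determinants in quantum chaos. \emph{Phys. Rev. Lett.} \textbf{75} (1995).

\bibitem{BH} P. Bourgade and J. Huang. Loop equations characterize random matrix statistics. arXiv:2607.07617.

\bibitem{BMP} P. Bourgade, K. Mody and M. Pain. Optimal local law and central limit theorem for $\beta$-ensembles. \emph{Comm. Math. Phys.} \textbf{390} (2022).

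\bibitem{CES1} G. Cipolloni, L. Erd\H os and D. Schr\"oder. Eigenstate thermalization hypothesis for Wigner matrices. \emph{Comm. Math. Phys.} \textbf{388} (2021).

\bibitem{CES2} G. Cipolloni, L. Erd\H os and D. Schr\"oder. Optimal multi-resolvent local laws for Wigner matrices. \emph{Electron. J. Probab.} \textbf{27} (2022).

\bibitem{DYYY3} S. Dubova, F. Yang, H.-T. Yau and J. Yin. Delocalization of non-mean-field random matrices in dimensions $d\ge3$. arXiv:2507.20274.

\bibitem{DYYY2} S. Dubova, K. Yang, H.-T. Yau and J. Yin. Delocalization of two-dimensional random band matrices. arXiv:2503.07606.

\bibitem{EKYY} L. Erd\H os, A. Knowles, H.-T. Yau and J. Yin. Delocalization and diffusion profile for random band matrices. \emph{Comm. Math. Phys.} \textbf{323} (2013).

\bibitem{ER} L. Erd\H os and V. Riabov. The zigzag strategy for random band matrices. arXiv:2506.06441.

\bibitem{FM} Y. V. Fyodorov and A. D. Mirlin. Scaling properties of localization in random band matrices: a $\sigma$-model approach. \emph{Phys. Rev. Lett.} \textbf{67} (1991).

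\bibitem{GHW} A. Guionnet, J. Huang and X. Wang. Bulk universality for polynomials of Wigner matrices. arXiv:2612.10014.

\bibitem{HKR} Y. He, A. Knowles and R. Rosenthal. Isotropic self-consistent equations for mean-field random matrices. \emph{Probab. Theory Related Fields} \textbf{171} (2018).

\bibitem{HM} Y. He and M. Marcozzi. Diffusion profile for random band matrices: a short proof. \emph{J. Stat. Phys.} \textbf{177} (2019).

\bibitem{LaiYang} X. Lai and F. Yang. Localization lengths for two-dimensional random band matrices: exponential lower bounds. arXiv:2609.24426.

\bibitem{LSY} B. Landon, P. Sosoe and H.-T. Yau. Fixed energy universality of Dyson Brownian motion. \emph{Adv. Math.} \textbf{346} (2019).

\bibitem{LS} J. O. Lee and K. Schnelli. Local law and Tracy--Widom limit for sparse random matrices. \emph{Probab. Theory Related Fields} \textbf{171} (2018).

\bibitem{XYYY} C. Xu, F. Yang, H.-T. Yau and J. Yin. Bulk universality and quantum unique ergodicity for random band matrices in high dimensions. \emph{Ann. Probab.} \textbf{52} (2024). arXiv:2207.14533.

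\bibitem{YYY1} F. Yang, H.-T. Yau and J. Yin. Delocalization and quantum diffusion of random band matrices in high dimensions I: Self-energy renormalization. arXiv:2104.12048.

\bibitem{YYY2} F. Yang, H.-T. Yau and J. Yin. Delocalization and quantum diffusion of random band matrices in high dimensions II: $T$-expansion. \emph{Comm. Math. Phys.} \textbf{396} (2022).

\bibitem{YangYin} F. Yang and J. Yin. Delocalization and bulk universality for finite-volume Anderson models at weak disorder. arXiv:2612.36895.

\bibitem{YY} H.-T. Yau and J. Yin. Delocalization of one-dimensional random band matrices. arXiv:2501.01718.

\end{thebibliography}

\end{document}
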